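\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\tint}{{\textstyle\int}}
\DeclareMathOperator{\mres}{mRes}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Multiplicative Adler identities]
{Multiplicative Adler identities and fractional linear transformations of matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

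\begin{abstract}
We give a short proof of the theorem of De Sole, Kac, Valeri and Wakimoto
that a pseudodifference operator satisfying one of the three multiplicative Adler
identities generates a multiplicative Poisson vertex algebra and a hierarchy of commuting
Hamiltonian Lax equations. The Jacobi identity is obtained for all linear combinations
of the three brackets at once. Changes of variables in a finite matrix reduce it to
a cancellation between two monomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Multiplicative Poisson vertex algebras provide an algebraic setting for Hamiltonian
differential-difference equations. In \cite{DSKVW19}, De Sole, Kac, Valeri and Wakimoto
produced such algebras, together with commuting flows on them, from three identities
on a pseudodifference operator. This paper contains a self-contained proof of their result.

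Let us recall the definitions. Fix a unital commutative associative algebra $\mc V$
and an automorphism $S$ of $\mc V$. A \emph{multiplicative $\lambda$-bracket}
is a bilinear map $\{\cdot\,_\lambda\,\cdot\}:\mc V\times\mc V\to\mc V[\lambda,\lambda^{-1}]$
such that
\begin{enumerate}
\item[M1] (sesquilinearity)
$\{Sf_\lambda g\}=\lambda^{-1}\{f_\lambda g\}$,
$\{f_\lambda Sg\}=\lambda S\{f_\lambda g\}$;
\item[L] (left Leibniz rule)
$\{f_\lambda gh\}=\{f_\lambda g\}h+\{f_\lambda h\}g$;
\item[rL] (right Leibniz rule)
$\{fg_\lambda h\}=\{f_{\lambda S}h\}_\to g+\{g_{\lambda S}h\}_\to f$.
\end{enumerate}
It makes $\mc V$ a \emph{multiplicative Poisson vertex algebra} (mPVA) if, in addition,
\begin{enumerate}
\item[M2] (skewsymmetry)
$\{f_\lambda g\}=-{}_\leftarrow\{g_{\lambda^{-1}S^{-1}}f\}$;
\item[M3] (Jacobi identity)
$\{f_\lambda\{g_\mu h\}\}-\{g_\mu\{f_\lambda h\}\}=\{\{f_\lambda g\}_{\lambda\mu}h\}$.
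\end{enumerate}
A right arrow means that the powers of $S$ act on the next factor,
and a left arrow that they act on the coefficients of the bracket.

A \emph{pseudodifference operator} is a series $L=\sum_iu_iS^i$
in $\mc V((S^{-1}))$ or in $\mc V((S))$, the product being given by $S\circ f=S(f)S$.
We write $L(z)=\sum_iu_iz^i$ for its symbol, $L^*=\sum_iS^{-i}\circ u_i$ for its adjoint,
$L_+=\sum_{i\geq0}u_iS^i$, and $\mres L=u_0$.
Put $\zeta=w\lambda S/z$ and $\delta_+(\zeta)=\sum_{k\geq0}\zeta^k$.
For $i=1,2,3$, the \emph{$i$-Adler identity} of \cite{DSKVW19} is the equation
$\{L(z)_\lambda L(w)\}=\mc A_i$, where
\begin{equation}\label{eq:adler}
\begin{split}
\mc A_1&=\delta_+(\zeta)\big(\zeta L^*(\tfrac\lambda z)-L(w)\big)
-\big(L(z)\zeta-L(w\lambda S)\big)\delta_+(\zeta)\,,\\
\mc A_2&=L(w\lambda S)\delta_+(\zeta)L^*(\tfrac\lambda z)-L(z)\delta_+(\zeta)L(w)\\
&\quad-\tfrac12\big(L(w\lambda S)+L(w)\big)\big(L^*(\tfrac\lambda z)-L(z)\big)\,,\\
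\mc A_3&=L(w\lambda S)L(z)\delta_+(\zeta)\big(L^*(\tfrac\lambda z)-\zeta L(w)\big)\\
&\quad-\big(L(z)-L(w\lambda S)\zeta\big)\delta_+(\zeta)L(w)L^*(\tfrac\lambda z)\,.
\end{split}
\end{equation}
Here each $S$ acts on everything to its right, and on $1$ if nothing stands there.

The result in question has two parts. First, each Adler identity forces
the coefficients of $L$ to generate an mPVA
\cite[Prop.~6.2, Cor.~6.3, Prop.~7.2]{DSKVW19}.
Second, the functionals with densities
\begin{equation}\label{eq:hn}
h_n=-\frac1n\mres L^n\,,\qquad n\geq1\,,
\end{equation}
are in involution and generate the Lax hierarchy $dL/dt_n=[(L^n)_+,L]$,
which is tri-Hamiltonian when all three brackets are present
\cite[Thm.~8.1, Thm.~8.4, Cor.~8.5]{DSKVW19}.
We prove both parts for an arbitrary linear combination of $\mc A_1,\mc A_2,\mc A_3$,
see Theorems \ref{thm:mpva} and \ref{thm:lax} and Corollary \ref{cor:tri}.
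One boundary case of the original statement, involving $h_0=0$,
is false and has to be left out (Remark \ref{rem:zero}).

The difficulty lies in the Jacobi identity. For $\mc A_2$, it is proved in \cite{DSKVW19}
by cancelling the terms of an eighteen-line expression with the help of $\delta$-function
identities. For $\mc A_3$, the computation is said there to be much longer, and is omitted.
The other known approach is the $R$-matrix theory of \cite{STS83,OR89,LP89},
applied to difference operators in \cite{AB04,Car05}.
The complete account of this theory in \cite[Sec.~3]{DSKV22} expands the Jacobi identity twice,
for the cubic and for the quadratic bracket, and uses the modified Yang--Baxter equation
both for $R$ and for its skewsymmetric part.

Our proof uses no Yang--Baxter equation and no $\delta$-function identity,
and it never expands the Jacobi identity for a cubic bracket.
In Section \ref{sec:matrix} we write $L$ as an infinite matrix, and observe that every finite
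block along its diagonal is closed under the three brackets.
In Section \ref{sec:finite} we label the linear combinations of these brackets
by polynomials $q(x)$ of degree at most $2$.
Fractional linear transformations of the block act on $q$ as on a binary quadratic form,
and, up to scalars, the orbit of $q=x$ is dense. So only $q=x$ has to be checked,
and for it the Jacobi identity involves two monomials.
The two parts of the result are deduced in Section \ref{sec:main}.

Most of the ingredients are known.
The passage from $\lambda$-brackets to lattice brackets goes back to \cite{GKK98},
and the matrix picture is used systematically in \cite{AB04}.
Formula \eqref{eq:H} below is, up to sign, the Poisson tensor of \cite{OR89,LP89}.
The bracket \eqref{eq:st} is the standard one on matrices, that is, the quasiclassical limit of
quantum matrices, and its twists are also familiar, see e.g.\ \cite{GL11}.
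The effect of the translation $L\mapsto L+s$ is the usual tool for proving compatibility
\cite{OR89,Car05}. The fact that $L\mapsto L^{-1}$ exchanges, up to sign, the linear and cubic
brackets and preserves the quadratic one is found in \cite[Sec.~3.5]{AB04},
which follows \cite{OR89}.
Our contribution is to use the two transformations together, on finite blocks,
so that one elementary check gives all three structures and their compatibility.
The derivation of the Lax equations is the standard one.

The base field $\mb F$ is an arbitrary field of characteristic zero.

\section{The multiplicative Adler identities in matrix form}\label{sec:matrix}

\subsection{The lattice bracket}\label{sec:lattice}

Given a multiplicative $\lambda$-bracket on $\mc V$,
let $\{f,g\}$ be the constant term of $\{f_\lambda g\}$.
By L and rL it is a derivation in each argument, and by M1,
\begin{equation}\label{eq:lattice}
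\{f_\lambda g\}=\sum_{n\in\mb Z}\{S^nf,g\}\lambda^n\quad\text{(finite sum)}\,,
\qquad S\{f,g\}=\{Sf,Sg\}\,.
\end{equation}
The coefficient of $\lambda^n$ in M2 and the coefficient of $\lambda^m\mu^n$ in M3
are therefore
\begin{gather*}
\{S^nf,g\}=-\{g,S^nf\}\,,\\
\{S^mf,\{S^ng,h\}\}-\{S^ng,\{S^mf,h\}\}=\{\{S^mf,S^ng\},h\}\,.
\end{gather*}
Hence a subalgebra $\mc U=S(\mc U)$ of $\mc V$ is an mPVA
if and only if it is a Poisson algebra under $\{\cdot\,,\cdot\}$.

\subsection{Pseudodifference operators as matrices}

We identify an operator $A=\sum_if_iS^i$ with the $\mb Z\times\mb Z$ matrix
$A_{ab}=S^a(f_{b-a})$. This identification respects products.
For a matrix $M$, let $M_{[k]}$ be its part on the diagonal $b-a=k$,
and let $M_+=\sum_{k\geq0}M_{[k]}$ and $M_{>0}=\sum_{k>0}M_{[k]}$.
The elementary matrices are denoted by $E_{ab}$.

\begin{definition}\label{def:adler}
Let $q(x)=\alpha+\beta x+\gamma x^2\in\mb F[x]$.
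A pseudodifference operator $L$ is of \emph{Adler type for $q$} if
$\{L(z)_\lambda L(w)\}=\alpha\mc A_1+\beta\mc A_2+\gamma\mc A_3$.
\end{definition}

For such a polynomial $q$ and for matrices $X,F$, put
\begin{equation}\label{eq:H}
\begin{split}
q_X(F)&=\alpha F+\tfrac\beta2(XF+FX)+\gamma XFX\,,\\
H^q_X(F)&=\big[X,q_X(F)_+\big]-q_X\big([X,F]_{>0}\big)\,.
\end{split}
\end{equation}
We use \eqref{eq:H} for finite matrices, and for $X=L$ with $F$ an elementary matrix
or a power of $L$. In the latter case the non-zero diagonals of $X$ and $F$
are bounded on the same side, so every entry of every product is a finite sum.
For $q=1,x,x^2$, the matrix $H^q_X(F)$ equals, respectively,
\begin{equation}\label{eq:three}
\begin{split}
&(FX)_{>0}-F_+X-(XF)_{>0}+XF_+\,,\\
&X(FX)_+-(XF)_+X+\tfrac12\big(X[X,F]_{[0]}+[X,F]_{[0]}X\big)\,,\\
&X(XFX)_+-X(XF)_{>0}X-(XFX)_+X+X(FX)_{>0}X\,.
\end{split}
\end{equation}
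(To check the second line, write $XF$ and $FX$ as $\frac12(XF+FX)\pm\frac12[X,F]$.)

\begin{lemma}\label{lem:dict}
The operator $L$ is of Adler type for $q$ if and only if
\begin{equation}\label{eq:dict}
\{L_{ab},L_{cd}\}=H^q_L(E_{ba})_{cd}\qquad\text{for all }a,b,c,d\in\mb Z\,.
\end{equation}
\end{lemma}
\begin{proof}
On either side $S$ raises the four indices by one, so we may take $c=0$.
By \eqref{eq:lattice}, the LHS is then the coefficient of $\lambda^az^{b-a}w^d$
in $\{L(z)_\lambda L(w)\}$.
Each $\mc A_i$ is a combination of the following terms, where $A,B,C,D\in\{1,L\}$
and $m$ stands for $p+k$:
\begin{align*}
&A(w\lambda S)B(z)\zeta^kC(w)D^*(\tfrac\lambda z)\\
&\qquad=\sum_pA_{0p}(w\lambda)^mz^{-k}
\sum_bB_{pb}z^{b-p}\sum_dC_{md}w^{d-m}\sum_aD_{am}(\tfrac\lambda z)^{a-m}\\
&\qquad=\sum_{a,b,d}\big(A\,(BE_{ba}D)_{[k]}\,C\big)_{0d}\,\lambda^az^{b-a}w^d\,.
\end{align*}
This rule turns the three expressions \eqref{eq:adler}, term by term,
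into the three lines of \eqref{eq:three} with $X=L$ and $F=E_{ba}$.
\end{proof}

\subsection{Finite blocks}

Let $\theta(n)=1$ for $n\geq0$ and $\theta(n)=0$ for $n<0$,
and let $\chi_{ad}(p)=\theta(d-p)+\theta(p-a)-1$.
The function $\chi_{ad}$ vanishes outside the interval with endpoints $a$ and $d$.

\begin{lemma}\label{lem:entries}
For $q=1,x,x^2$, the entry $H^q_X(E_{ba})_{cd}$ equals, respectively,
\begin{align}
&\big(\theta(a-b)+\theta(c-d)-1\big)\big(\delta_{ad}X_{cb}-\delta_{bc}X_{ad}\big)\,,
\label{eq:e1}\\
&\tfrac12\big(\sgn(c-a)+\sgn(d-b)\big)X_{ad}X_{cb}
+\tfrac12(\delta_{ad}-\delta_{bc})X_{ab}X_{cd}\,,
\label{eq:e2}\\
&X_{ad}\sum_p\chi_{ad}(p)X_{cp}X_{pb}-X_{cb}\sum_p\chi_{cb}(p)X_{ap}X_{pd}\,.
\label{eq:e3}
\end{align}
Thus, for every $q$, it changes sign under $(a,b)\leftrightarrow(c,d)$,
and it is unchanged if $X$ is replaced by its $I\times I$ block,
where $I\subset\mb Z$ is any interval containing $a,b,c,d$.
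\end{lemma}
\begin{proof}
Put $F=E_{ba}$ in \eqref{eq:three}. The first line gives \eqref{eq:e1}. The second gives
$$
\big(\theta(d-b)-\theta(a-c)\big)X_{ad}X_{cb}
+\tfrac12(\delta_{ad}-\delta_{bd}+\delta_{ac}-\delta_{bc})X_{ab}X_{cd}\,.
$$
This is \eqref{eq:e2}, because $2\theta(n)=1+\sgn n+\delta_{n0}$
and the two monomials agree when $a=c$ or $b=d$. The third line gives
$$
X_{ad}\Big(\sum_{p\leq d}-\sum_{p<a}\Big)X_{cp}X_{pb}
-X_{cb}\Big(\sum_{p\geq c}-\sum_{p>b}\Big)X_{ap}X_{pd}\,,
$$
which is \eqref{eq:e3}.
\end{proof}

\section{Poisson brackets on finite matrices}\label{sec:finite}

Let $I\subset\mb Z$ be a finite interval and let $X=(X_{ab})_{a,b\in I}$
be a matrix of indeterminates. On the polynomial algebra in its entries we have the
skewsymmetric bracket
\begin{equation}\label{eq:finite}
\{X_{ab},X_{cd}\}_q=H^q_X(E_{ba})_{cd}\,,
\end{equation}
extended by the Leibniz rules. Equivalently,
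$\{f,X\}_q=H^q_X(df)$, where $(df)_{ba}=\partial f/\partial X_{ab}$.
In the next two lemmas the base field is $\mb C$.

\subsection{The quadratic bracket}

\begin{lemma}\label{lem:quad}
The bracket \eqref{eq:finite} is Poisson for $q=x$.
\end{lemma}
\begin{proof}
Consider first the bracket
\begin{equation}\label{eq:st}
\{Y_{ab},Y_{cd}\}=\big(\sgn(c-a)+\sgn(d-b)\big)Y_{ad}Y_{cb}\,.
\end{equation}
Given $a_1,a_2,a_3,b_1,b_2,b_3\in I$, put
$y_{ij}=Y_{a_ib_j}$, $r_{ij}=\sgn(a_j-a_i)$ and $s_{ij}=\sgn(b_j-b_i)$. Then
$$
\{y_{11},\{y_{22},y_{33}\}\}
=(r_{23}+s_{23})\big((r_{12}-s_{31})y_{13}y_{21}y_{32}+(s_{12}-r_{31})y_{12}y_{23}y_{31}\big)\,.
$$
Sum over the cyclic permutations of $1,2,3$. Both monomials are invariant and
the mixed products $rs$ cancel, so the sum is
$$
\big(\sigma(r)-\sigma(s)\big)\big(y_{13}y_{21}y_{32}-y_{12}y_{23}y_{31}\big)\,,
\qquad
\sigma(r)=r_{12}r_{23}+r_{23}r_{31}+r_{31}r_{12}\,.
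$$
If $a_1=a_2=a_3$ or $b_1=b_2=b_3$, the second factor vanishes.
Otherwise each of the triples $(r_{12},r_{23},r_{31})$ and $(s_{12},s_{23},s_{31})$
contains both $1$ and $-1$, so $\sigma(r)=\sigma(s)=-1$ and the first factor vanishes.
Hence \eqref{eq:st} is Poisson.

Now adjoin canonical coordinates $\xi_a,\eta_a$, $a\in I$, with $\{\xi_a,\eta_b\}=\delta_{ab}$
and with all other brackets involving them equal to zero.
On the resulting product of Poisson manifolds, the functions
$X_{ab}=e^{\xi_a+\eta_b}Y_{ab}$ are algebraically independent,
and $\{X_{ab},X_{cd}\}$ is twice the expression \eqref{eq:e2}. The claim follows.
\end{proof}

\subsection{Fractional linear transformations}

\begin{lemma}\label{lem:mobius}
If the bracket \eqref{eq:finite} is Poisson for $q(x)$,
then it is Poisson for $q(x+s)$, $s\in\mb C$, and for $\tilde q(x)=x^2q(1/x)$.
\end{lemma}
\begin{proof}
The Jacobi identity does not depend on the choice of coordinates.
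In the coordinates $Y=X-s$ we have $H_X^{q(x)}=H_Y^{q(x+s)}$, which proves the first claim.

On the dense open set of invertible matrices, take the coordinates $Y=X^{-1}$.
For every matrix $F$,
$$
q_X(YFY)=Yq_X(F)Y=\tilde q_Y(F)\,,\qquad [X,YFY]=Y[X,F]Y=-[Y,F]\,.
$$
For constant $F$ we also have $d\tr(FY)=-YFY$, and $\{f,Y\}_q=-Y\{f,X\}_qY$ for all $f$.
Therefore
$$
\{\tr(FY),Y\}_q=YH^q_X(YFY)Y
=-\big[Y,\tilde q_Y(F)_+\big]+\tilde q_Y\big([Y,F]_{>0}\big)=-H^{\tilde q}_Y(F)\,.
$$
So, in the coordinates $Y$, the bracket for $q$ is minus the bracket for $\tilde q$.
\end{proof}

\begin{proposition}\label{prop:finite}
The bracket \eqref{eq:finite} is Poisson for every $q\in\mb F[x]$ of degree at most $2$.
\end{proposition}
\begin{proof}
The Jacobi identity on the generators is a set of polynomial identities
in $\alpha,\beta,\gamma$ and the $X_{ab}$, with rational coefficients.
It is thus enough to prove it over $\mb C$, for a dense set of polynomials $q$.
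By Lemmas \ref{lem:quad} and \ref{lem:mobius} it holds for $x$, hence for $x+s$,
hence for $x(1+sx)$, hence for all translates and scalar multiples of the latter.
These include all quadratic polynomials with two distinct roots.
\end{proof}

\section{Adler type operators and integrable hierarchies}\label{sec:main}

In this section $\mc U\subset\mc V$ denotes the subalgebra generated by the elements $S^n(u_i)$,
$n,i\in\mb Z$, that is, by the entries of the matrix $L$.

\subsection{The mPVA generated by an operator of Adler type}

\begin{theorem}\label{thm:mpva}
Let $L\in\mc V((S^{\pm1}))$ be of Adler type for $q$
with respect to a multiplicative $\lambda$-bracket on $\mc V$.
Then $\mc U$ is closed under this $\lambda$-bracket and is an mPVA.
In particular, M2 and M3 hold for the coefficients of $L$.
\end{theorem}
\begin{proof}
For a finite interval $I$, consider the algebra homomorphism
$\mb F[X_{ab}\,|\,a,b\in I]\to\mc V$ sending $X_{ab}$ to $L_{ab}$.
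By Lemmas \ref{lem:dict} and \ref{lem:entries} and the Leibniz rules,
it carries $\{\cdot\,,\cdot\}_q$ to $\{\cdot\,,\cdot\}$.
Its image is thus a Poisson algebra, by Proposition \ref{prop:finite}.
These images grow with $I$ and their union is $\mc U$.
Hence $\mc U$ is a Poisson algebra, and so an mPVA by Section \ref{sec:lattice}.
\end{proof}

\subsection{The Lax hierarchy}

Let $\tint:\mc V\to\mc V/(S-1)\mc V$ be the quotient map, and set
$$
\{\tint h,f\}=\{h_\lambda f\}\big|_{\lambda=1}=\sum_{k\in\mb Z}\{S^kh,f\}\,,
\qquad
\{\tint h,\tint f\}=\tint\{\tint h,f\}\,.
$$
By \eqref{eq:lattice}, $\{\tint h,\cdot\}$ is a derivation of $\mc V$ commuting with $S$,
and it vanishes for $h\in(S-1)\mc V$.
Acting on coefficients, it is also a derivation of $\mc V((S^{\pm1}))$.

\begin{theorem}\label{thm:lax}
Let $L$ be as in Theorem \ref{thm:mpva}, let $h_n$ be given by \eqref{eq:hn},
and let $D_n=\{\tint h_n,\cdot\}$. Then, for all $m,n\geq1$:
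\begin{enumerate}[(a)]
\item $D_nL=\big[\big(q(L)L^{n-1}\big)_+,L\big]$.
\item $\{\tint h_m,\tint h_n\}=0$, so every $\tint h_n$ is an integral of motion of every flow $D_m$.
\item $D_m$ and $D_n$ commute on $\mc U$, and on all of $\mc V$ if $\mc V$ is an mPVA.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $S^kh_n=-\frac1n(L^n)_{kk}$, the Leibniz rule and cyclic symmetry give
$$
D_nf=-\frac1n\sum_{a_1,\dots,a_n}\{L_{a_1a_2}\cdots L_{a_na_1},f\}
=-\sum_{a,b}(L^{n-1})_{ba}\{L_{ab},f\}\,.
$$
These sums are finite. Indeed, the non-zero cyclic products involve only finitely many diagonals
of $L$, and by \eqref{eq:lattice} each diagonal has only finitely many entries with
$\{L_{ab},f\}\neq0$.
Taking $f=L_{cd}$ and using \eqref{eq:dict}, we get $D_nL=-H^q_L(L^{n-1})$.
This is (a), because $[L,L^{n-1}]=0$ and $q_L(L^{n-1})=q(L)L^{n-1}$.

By (a), $D_mL^n=[B,L^n]$, where $B=(q(L)L^{m-1})_+$.
The residue of this commutator is a finite sum of terms
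$\mres[fS^i,gS^{-i}]=(S^i-1)\big(gS^{-i}(f)\big)$ with $f,g\in\mc U$.
Hence $D_mh_n\in(S-1)\mc U$, which proves (b).

Finally, by the Jacobi identity, $D_m$ is a derivation of $\{\cdot\,,\cdot\}$ on $\mc U$,
and on $\mc V$ if $\mc V$ is an mPVA. Consequently
$[D_m,D_n]=\{\tint D_mh_n,\cdot\}=0$ there, which proves (c).
\end{proof}

\subsection{The tri-Hamiltonian structure}

\begin{corollary}\label{cor:tri}
Suppose that, for $i=1,2,3$, the operator $L$ satisfies the $i$-Adler identity
with respect to a multiplicative $\lambda$-bracket $\{\cdot\,_\lambda\,\cdot\}_i$ on $\mc V$.
Then every linear combination of the three $\lambda$-brackets makes $\mc U$ an mPVA,
the $\tint h_n$ are in involution for each of them, and
\begin{equation}\label{eq:LM}
\{\tint h_{n-1},L\}_3=\{\tint h_n,L\}_2=\{\tint h_{n+1},L\}_1=[(L^n)_+,L]\,,\qquad n\geq1\,,
\end{equation}
where the first member is dropped for $n=1$.
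\end{corollary}
\begin{proof}
With respect to
$\alpha\{\cdot\,_\lambda\,\cdot\}_1+\beta\{\cdot\,_\lambda\,\cdot\}_2+\gamma\{\cdot\,_\lambda\,\cdot\}_3$,
the operator $L$ is of Adler type for $\alpha+\beta x+\gamma x^2$.
Apply Theorems \ref{thm:mpva} and \ref{thm:lax}.
\end{proof}

In \cite[Cor.~8.5]{DSKVW19} it is assumed that $L$ is invertible and that the three brackets
are compatible. The first assumption is not needed, and on $\mc U$ the second is automatic.

\begin{remark}\label{rem:zero}
The statements in \cite{DSKVW19} also allow the density $h_0=0$.
The assertions about $h_0$ are trivial, with one exception: the relation
$\{\tint h_0,L\}_3=[L_+,L]$, which is the case $n=0$ of their Theorem 8.1(b)
and part of the case $n=1$ of their Corollary 8.5.
It says that $[L_+,L]=0$, and this can fail.
Indeed, if $X$ is supported on the diagonals $b-a\in\{0,-1\}$,
then \eqref{eq:e1}--\eqref{eq:e3} vanish unless both $(a,b)$ and $(c,d)$ lie on these diagonals.
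For instance, \eqref{eq:e3} becomes $(\delta_{ad}X_{aa}-\delta_{bc}X_{cc})X_{ab}X_{cd}$.
So \eqref{eq:dict} defines three $\lambda$-brackets on the difference polynomials in $u$ and $v^{\pm1}$,
for which the invertible operator $L=v+uS^{-1}$ satisfies the three Adler identities.
However, $[L_+,L]=(v-S^{-1}(v))uS^{-1}\neq0$.
\end{remark}

\end{document}
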